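# Storage capacity of lossy anharmonic polaritons under arbitrary periodic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many quanta a lossy anharmonic Jaynes-Cummings polariton can store when the driving waveform is optimized. We work with its Lindblad equation, without truncating the phonon space or expanding in the drive. For mean drive power $P$, phonon damping $\Gamma$ and anharmonicity $U$, the largest time-averaged phonon number is of order $P/[\Gamma\sqrt{\Gamma(\Gamma+|U|)}]$ once $P$ is large enough. An upper bound valid for all waveforms follows from the entropy balance. Chirped pulses attain it up to the square root of a logarithm. At weak damping, any nonzero anharmonicity therefore changes the capacity from $\Gamma^{-2}$ to $\Gamma^{-3/2}$, although mean-field theory predicts no change. Driving only the exciton stores at most $\sqrt P/\Gamma$ quanta.

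## I. Introduction

A polariton exposed to an external field absorbs energy and releases it to its environment. The amount held in the stationary state matters for polaritonic devices and quantum batteries, and it depends on the anharmonicity of the vibrational or cavity mode.

Ochoa [1], extending Ref. [2], studied this dependence numerically in a dissipative Jaynes-Cummings model (JCM) under a weak sinusoidal drive. That work found that anharmonicity lowers the stored energy, and that driving the phonon stores more than driving the exciton. A single frequency cannot be resonant with every rung of an anharmonic ladder. These findings therefore leave open whether the limitation belongs to the polariton or to the waveform.

Other results do not decide this question. The exact stationary state of the Kerr oscillator [3] requires a monochromatic drive. Studies of nonlinear batteries treat prescribed drives [4,5], and waveform optimization has been carried out for linear ones [6]. Global solutions of the damped driven JCM equations were recently constructed [7]. Chirped drives can climb an anharmonic ladder by successive transitions or by autoresonance [8–10]. Quantum noise is known to limit the lifetime of the resulting phase-locked state [10,11], as it does for electrons in a synchrotron [12]. These analyses concern particular protocols. To our knowledge, the only available bound for all waveforms is the harmonic one, $4P/\Gamma^2$, which does not involve the anharmonicity.

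In this paper we prove that the limitation is intrinsic and find its size. We bound the stored quanta for every waveform, including simultaneous exciton and phonon driving, and construct pulses that nearly reach the bound. Harmonic, moderately anharmonic and strongly anharmonic polaritons obey three different scaling laws.

Section II introduces the model and its entropy balance. Section III proves the upper bounds. Section IV compares driving protocols and gives the matching lower bounds, and Sec. V concludes. The longer calculations are in the appendices.

## II. Dissipative Jaynes-Cummings model and entropy balance

Let $\hat\sigma$ lower the exciton and $\hat a$ annihilate a phonon. Put $\hat n=\hat a^\dagger\hat a$ and $\hat n_X=\hat\sigma^\dagger\hat\sigma$. With $\hbar=1$ and $V\ge0$,

$$\hat H_{\rm S}=\omega_X\hat n_X+\omega_0\hat n+\tfrac U2\hat n(\hat n-1)+V(\hat\sigma^\dagger\hat a+\hat a^\dagger\hat\sigma),\tag{1}$$

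$$\hat H_d(t)=f(t)\hat a^\dagger+g(t)\hat\sigma^\dagger+{\rm h.c.}\tag{2}$$

The phonon levels $\omega m+\omega\chi(m+1/2)^2$ of Ref. [1] correspond to $U=2\omega\chi$ and $\omega_0=\omega+U$. The waveforms $f$ and $g$ are complex, bounded and piecewise continuous. Real waveforms, with their counter-rotating terms, are included.

The density matrix obeys

$$\dot\rho=-i[\hat H_{\rm S}+\hat H_d,\rho]+\Gamma\mathcal D[\hat a]\rho+\Gamma_X\mathcal D[\hat\sigma]\rho,\tag{3}$$

where $\mathcal D[\hat b]\rho=\hat b\rho\hat b^\dagger-\frac12\{\hat b^\dagger\hat b,\rho\}$ and $\Gamma,\Gamma_X>0$. The initial state has no excitations, and we call it the vacuum. Appendix A shows that the solution exists and has finite moments of all orders.

Equation (3) describes spectrally flat, empty baths. Reference [1] instead uses thermal dressed-state rates, treats the drive to second order, and takes unit ladder matrix elements in its eigenvalues and phonon drive. Our statements concern Eq. (3) with the usual bosonic $\hat a$, and do not reproduce the lineshapes of Ref. [1].

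Complex conjugation reverses the sign of the Hamiltonian, and $\hat\sigma\to-\hat\sigma$ restores the sign of $V$. We may thus assume $U>0$. For negative anharmonicity, read $|U|$ for $U$.

An overbar denotes the upper limit of the time average over $[0,t]$ as $t\to\infty$. We write $n(t)=\langle\hat n\rangle$, so that $\bar n$ is the period average whenever a periodic stationary state is reached. The mean power and peak amplitude are

$$P=\overline{|f|^2+|g|^2},\qquad F=\sup_t\,(|f|^2+|g|^2)^{1/2}.$$

We also define

$$\Gamma_e=\sqrt{\Gamma(\Gamma+U)},\qquad\kappa=1+\Gamma_X/\Gamma.$$

The positive constants $c$ and $C$ depend only on $\Gamma_X/\Gamma$ and may change from line to line.

The operator $\hat M=\hat n+\hat n_X$ commutes with $\hat H_{\rm S}$. Since $|\langle\hat\sigma\rangle|\le1/2$, its mean $M$ satisfies

$$\dot M\le-\Gamma n-\Gamma_Xn_X+J,\qquad J=2|f||\langle\hat a\rangle|+|g|.\tag{4}$$

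Using $|\langle\hat a\rangle|^2\le n$ and $|\langle\hat\sigma\rangle|^2\le n_X$ instead gives

$$\dot M\le-\tfrac12(\Gamma n+\Gamma_Xn_X)+2|f|^2/\Gamma+2|g|^2/\Gamma_X.\tag{5}$$

It follows that

$$\bar n\le CP/\Gamma^2,\qquad n(t)\le CF^2/\Gamma^2.\tag{6}$$

For $g=0$ the first constant is 4, and a resonantly driven harmonic mode attains it. So does the mean-field equation

$$\dot\alpha=-[i(\omega_0+U|\alpha|^2)+\Gamma/2]\alpha-if$$

for every $U$, when driven at frequency $\omega_0+4UP/\Gamma^2$. Any improvement on Eq. (6) must therefore come from quantum fluctuations.

We control the fluctuations through the entropy $S=-{\rm Tr}\,\rho\ln\rho$ and the skew information [13]

$$I=\big\|[\hat a,\sqrt\rho]\big\|_2^2,$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The following inequality is a variant of the quantum de Bruijn identity [14] and of the entropy-rate bound in Ref. [15].

**Lemma 1.** For every drive and $t_1<t_2$,

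$$\Gamma\int_{t_1}^{t_2}I\,dt\le S(t_2)-S(t_1)+\kappa\Gamma(t_2-t_1).\tag{7}$$

*Proof.* Let $p_k$ be the eigenvalues of $\rho$. The regularized entropy $S_\delta={\rm Tr}[\delta\ln\delta-(\rho+\delta)\ln(\rho+\delta)]$ increases to $S$ as $\delta\downarrow0$. The Hamiltonian does not contribute to $\dot S_\delta$. In the eigenbasis of $\rho$, a dissipator $\mathcal D[\hat b]$ contributes

$$\sum_{j,k}|b_{jk}|^2\,p_k\ln\frac{p_k+\delta}{p_j+\delta}.$$

Each term is at least $-|b_{jk}|^2p_j$, and these lower bounds are summable. Fatou's lemma thus lets us take $\delta\to0$ after integrating in time.

Since $p\ln(p/q)\ge(\sqrt p-\sqrt q)^2+p-q$, the limiting sum is at least

$$\|[\hat b,\sqrt\rho]\|_2^2+\langle[\hat b^\dagger,\hat b]\rangle.$$

The last term is at least $-1$ for both $\hat b=\hat a$ and $\hat b=\hat\sigma$. ∎

A thermal state maximizes the phonon entropy at fixed $n$, so $S\le\ln2+1+\ln(1+n)$. Equations (6) and (7) then give

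$$\bar I\le\kappa,\qquad S\le CL,\qquad L=\ln(e+F^2/\Gamma^2).\tag{8}$$

## III. Anharmonic polaritons under arbitrary driving

By Eq. (4), absorption requires a coherent amplitude $\langle\hat a\rangle$. The anharmonicity shears phase space, so a large amplitude now implies fine structure in the state a short time earlier. Lemma 1 limits that structure. Transferring a bound along the free flow in this way is an idea from hypocoercivity [16].

**Lemma 2.** For $0<s\le1/|\Gamma+iU|$ and $t\ge s$,

$$|\langle\hat a\rangle_t|\le\frac{4\sqrt{I(t-s)}}{Us}+\int_0^s\big(|f(t-u)|+V\big)\Big[\tfrac32+2Uu\,n(t-u)\Big]du.\tag{9}$$

*Proof.* The undriven damped Kerr oscillator is exactly solvable [17]. Its Heisenberg generator maps $z^{\hat n}\hat a$ to

$$-(i\omega_0+\Gamma/2)\,z^{\hat n}\hat a+[\Gamma-(\Gamma+iU)z]\,\hat nz^{\hat n-1}\hat a.$$

Hence $\hat a$ evolves into $\hat Z(u)=e^{-(i\omega_0+\Gamma/2)u}z(u)^{\hat n}\hat a$, where

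$$\dot z=\Gamma-(\Gamma+iU)z,\qquad1-z(u)=iU\int_0^ue^{-(\Gamma+iU)v}dv.$$

The differential equation keeps $|z|\le1$. Because $|e^{-(\Gamma+iU)v}-1|\le|\Gamma+iU|v$, we also have

$$Uu/2\le|1-z(u)|\le Uu\le1\qquad(0\le u\le s).\tag{10}$$

The only other term in Eq. (3) that acts on phonon observables is

$$\hat W=(f+V\hat\sigma)\hat a^\dagger+{\rm h.c.}$$

Differentiating ${\rm Tr}[\rho(t-u)\hat Z(u)]$ with respect to $u$ gives

$$\langle\hat a\rangle_t=\langle\hat Z(s)\rangle_{t-s}+\int_0^s\langle i[\hat W,\hat Z(u)]\rangle_{t-u}\,du.\tag{11}$$

For the first term, write $[\rho,\hat a]=\sqrt\rho[\sqrt\rho,\hat a]+[\sqrt\rho,\hat a]\sqrt\rho$. The Cauchy-Schwarz inequality gives, for any function $\hat Y$ of $\hat n$,

$$|\langle[\hat a,\hat Y]\rangle|=|{\rm Tr}([\rho,\hat a]\hat Y)|\le2\sqrt{I\,\langle\hat Y^\dagger\hat Y\rangle}.\tag{12}$$

Now $z^{\hat n}\hat a=[\hat a,z^{\hat n}]/(z-1)$. By Eq. (10), the first term of Eq. (11) is at most $4\sqrt I/(Us)$.

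For the second term we use

$$[z^{\hat n}\hat a,\hat a^\dagger]=z^{\hat n}-(1-z)\hat nz^{\hat n-1},\qquad[z^{\hat n}\hat a,\hat a]=(1-z)z^{\hat n}\hat a^2.\tag{13}$$

For an exciton operator $\hat B$, Cauchy-Schwarz gives $|\langle\hat Bz^{\hat n}\hat a^2\rangle|\le\|\hat B\|\sqrt{n(n+1)}$. The integrand is therefore bounded by $(|f|+V)[1+|1-z|(2n+\frac12)]$. Equation (10) completes the proof. ∎

We first consider drives of bounded amplitude. These include sinusoids, for which $A=2A_P$ in the notation of Ref. [1].

**Theorem 1.** Let $|f|\le A$ and $|g|\le A'$, with $A\ge\Gamma$ and $U\ge\Gamma$. Then

$$\bar n\le\mathcal N:=\frac{2A'}\Gamma+\sqrt\kappa\,\frac A\Gamma\left[23+35\sqrt{\frac{A(A+V)}{U\Gamma}}\,\right].\tag{14}$$

Moreover, $\overline{\langle\hat n^2\rangle}\le C\mathcal N^2$.

*Proof.* Put $B=A+V$. Average Eqs. (4) and (9) in time and use $\bar I\le\kappa$:

$$\Gamma\bar n\le A'+\frac{8\sqrt\kappa A}{Us}+3ABs+2ABUs^2\,\bar n.$$

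Choose

$$s=\min\Big\{\frac1{|\Gamma+iU|},\ \frac12\sqrt{\frac\Gamma{ABU}}\Big\}.\tag{15}$$

The last term is then at most $\Gamma\bar n/2$. Also,

$$\frac1{Us}\le\sqrt2+2\sqrt{\frac{AB}{U\Gamma}},\qquad3ABs\le\frac32A\sqrt{\frac{AB}{U\Gamma}},$$

where the second inequality uses $A\ge\Gamma$. Equation (14) follows. The second moment is treated in Appendix B. ∎

The theorem also bounds the full stored energy:

$$\overline{\langle\hat H_{\rm S}\rangle}\le|\omega_X|+|\omega_0|\mathcal N+2V\sqrt{\mathcal N}+CU\mathcal N^2.$$

The last term is absent for negative anharmonicity.

Next we fix only the mean power, which allows intense pulses.

**Theorem 2.** Every drive, periodic or not, satisfies

$$\bar n\le C\left[\frac{\sqrt P}\Gamma+\sqrt L\;\frac{P^{3/4}(\sqrt P+V)^{1/2}}{\Gamma\,\Gamma_e}\right].\tag{16}$$

*Proof.* If $U\le\Gamma$ or $\sqrt P\le\Gamma$, this follows from Eq. (6). Assume the opposite.

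Let $W_j=[j/\Gamma,(j+1)/\Gamma]$ and $W_j'=W_{j-1}\cup W_j$. Define

$$p_j^2=\Gamma\!\int_{W_j'}\!|f|^2,\quad q_j^2=\Gamma\!\int_{W_j'}\!(|f|+V)^2,\quad I_j=\Gamma\!\int_{W_j'}\!I,\quad n_j=\sup_{W_j'}n.$$

With bars now denoting averages over $j$, Eqs. (7) and (8) give

$$\overline{p_j^2}\le2P,\quad\overline{q_j^2}\le2(\sqrt P+V)^2,\quad\overline{I_j}\le2\kappa,\quad I_j\le CL.\tag{17}$$

Equation (4) implies $M(t)\le\int_0^te^{-\gamma(t-t')}J(t')\,dt'$ with $\gamma=\min(\Gamma,\Gamma_X)$. Hence

$$\Gamma\bar n\le\bar J,\qquad\Gamma\,\overline{n_j}\le C\bar J.\tag{18}$$

Multiply Eq. (9) by $|f(t)|$, integrate over $W_j$, and apply Cauchy-Schwarz in $t$. Since $s\le1/\Gamma$, all times involved lie in $W_j'$, and

$$\Gamma\!\int_{W_j}\!|f||\langle\hat a\rangle|\le\frac{4p_j\sqrt{I_j}}{Us}+p_jq_j\Big(\tfrac32s+Us^2n_j\Big).$$

In each window choose $s=\min\{1/|\Gamma+iU|,\ \sqrt{\varepsilon\Gamma/(Up_jq_j)}\}$. The right-hand side is then at most

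$$4\sqrt2\,p_j\sqrt{I_j}+4p_j\sqrt{\frac{I_jp_jq_j}{\varepsilon U\Gamma}}+\frac32\sqrt{\frac{\varepsilon\Gamma p_jq_j}U}+\varepsilon\Gamma n_j.$$

Average over $j$, using Eq. (17) and Hölder's inequality. In the first term use $\overline{I_j}\le2\kappa$, and in the second use $I_j\le CL$. Because $\sqrt P\ge\Gamma$, the third term obeys the same bound as the second. Together with $\overline{|g|}\le\sqrt P$, this gives

$$\bar J\le C\sqrt P+C\sqrt{\frac L{\varepsilon U\Gamma}}\;P^{3/4}(\sqrt P+V)^{1/2}+2\varepsilon\Gamma\,\overline{n_j}.$$

By Eq. (18), a small constant $\varepsilon$ makes the last term at most $\bar J/2$. As $\bar J$ is finite and $\Gamma_e\le\sqrt{2U\Gamma}$, Eq. (16) follows. ∎

## IV. Exciton, phonon and chirped driving

When only the exciton is driven, Eq. (4) gives

$$\bar n\le\sqrt P/\Gamma\tag{19}$$

for every waveform and every $V$. A phonon drive can do much better. Define

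$$\Lambda=2+\frac\Gamma U+\frac{U+V+|\omega_X-\omega_0|+\sqrt P}\Gamma.$$

**Theorem 3.** For all $U>0$, $V\ge0$ and $P>0$, there is a periodic phonon drive with mean power at most $P$ and peak amplitude at most $\Gamma\Lambda^C$ such that

$$\bar n\ge c\,\frac P{\Gamma\,\Gamma_e}.\tag{20}$$

**Theorem 4.** Let $P\ge C\Gamma^2$ and $V\le\sqrt P$. For all sufficiently large $U$, there is a periodic phonon drive with mean power at most $P$, and peak amplitude independent of $U$, such that

$$\bar n\ge\frac{c\,\sqrt P}{\Gamma\sqrt{\ln(P/\Gamma^2)}}.\tag{21}$$

The first drive is a train of autoresonant chirps, based on the principle of phase stability [18]. The second is a train of ladder-climbing $\pi$ pulses. They are analyzed in Appendices C and D, which reduce the problem to a single pulse through the following lemma.

**Lemma 3.** Suppose that a phonon pulse has duration $t_p$ and fluence $\int|f|^2dt\le\mathcal E$. Suppose also that it takes the vacuum to a state in which $\hat n\ge N/2$ with probability at least a constant $c_0$, where $N\ge C$. Repeating it with period

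$$T\ge t_p+C\,\Gamma^{-1}\ln(2+\mathcal E/\Gamma)$$

gives $\bar n\ge cN/(\Gamma T)$.

*Proof.* Let $\varepsilon=(c_0/4)^2$. A state with $M\le\varepsilon$ is within $2\sqrt\varepsilon$ of the vacuum in trace norm. Starting from it, the pulse gives $n\ge c_0N/4$, and $M\le\varepsilon+2\mathcal E/\Gamma$ by Eq. (5).

Between pulses, $M$ decays at a rate between $\min(\Gamma,\Gamma_X)$ and $\kappa\Gamma$. Thus $n\ge M-1\ge cN$ for a time $1/\Gamma$, and $M\le\varepsilon$ again before the next pulse. Induction over the periods finishes the proof. ∎

The proof shows that Eqs. (20) and (21) also hold for the lower limit of the time average.

These drives use both quadratures of $f$. Replacing $f$ by the real waveform $f+f^*$ at most quadruples the power. The added terms oscillate at $2\omega_0$ and drop out of a pulse as $\omega_0\to\infty$ at fixed detuning (Appendix A). Real drives therefore obey the same lower bounds when $\omega_0$ is large enough.

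Let the capacity $\mathcal C$ be the supremum of $\bar n$ over periodic drives with mean power at most $P$ and peak amplitude at most $F$. Theorems 2 and 3 give our main result.

**Corollary.** If $P\ge\Gamma_e^2+V^2$ and $F\ge\Gamma\Lambda^C$, then

$$c\,\frac P{\Gamma\sqrt{\Gamma(\Gamma+U)}}\ \le\ \mathcal C\ \le\ C\sqrt L\;\frac P{\Gamma\sqrt{\Gamma(\Gamma+U)}}.\tag{22}$$

The two theorems also fix the weak-damping exponent for every $V$. Keep $P$, $U$, $V$, the detuning and $\Gamma_X/\Gamma$ fixed, and let $F$ be a sufficiently high power of $1/\Gamma$. Then $\mathcal C=\Gamma^{-3/2+o(1)}$ as $\Gamma\to0$.

For $P\gg\Gamma^2$ and $V\le\sqrt P$ there are three regimes:

| Anharmonicity | Capacity | Bounds agree up to |
|---|---|---|
| $U\lesssim\Gamma$ | $P/\Gamma^2$ | constants |
| $\Gamma\ll U\lesssim P/\Gamma$ | $P/(\Gamma^{3/2}U^{1/2})$ | $\sqrt L$ |
| $U\gg P/\Gamma$ | $\sqrt P/\Gamma$ | $\sqrt{\ln(P/\Gamma^2)}$, as $U\to\infty$ |

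A heuristic estimate explains the middle row. A drive of amplitude $f$ traps the phase of an $N$-phonon state in a well of depth about $f\sqrt N$. Each lost phonon heats the trapped motion by about $U$, so the trap survives for a time $f/(U\Gamma\sqrt N)$. Reaching $N$ takes a time $\sqrt N/f$. The ramp must therefore last less than $(U\Gamma)^{-1/2}$, which costs a fluence $N\sqrt{U\Gamma}$. Theorem 2 shows that no other waveform is substantially cheaper.

The parameter sets quoted in Ref. [1] have $U/\Gamma\le0.08$. In our model, such an anharmonicity leaves the order of the capacity unchanged, and an intrinsic limitation sets in only for $U\gg\Gamma$. Equations (19) and (20) also quantify the advantage of phonon driving reported there. The best phonon drive exceeds every exciton drive of the same power by a factor of at least $c\sqrt P/\Gamma_e$.

## V. Conclusions

We bounded the storage of a lossy anharmonic polariton over all driving waveforms, and constructed pulses that nearly attain the bound. For a strong drive, the anharmonicity enters the capacity through the effective linewidth $\sqrt{\Gamma(\Gamma+|U|)}$. This effect is absent from mean-field theory. Neither pulse shaping nor interference between exciton and phonon drives removes it.

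Some gaps remain. We have not removed the logarithmic factors. For $V\gg\sqrt P$, Theorems 2 and 3 differ by a further factor $(V/\sqrt P)^{1/2}$. The last row of the table is shown to be attained only as $U\to\infty$. Our constants are not optimized, and the pulses of Theorem 3 reach very high occupations, so they establish the scaling rather than a practical protocol. Thermal dressed-state dissipation, which is relevant at ultrastrong coupling, is not covered.

## Appendix A: Propagator

For $\mu\ge0$, let $\|X\|_\mu=\|e^{\mu\hat n}Xe^{\mu\hat n}\|_1$. Split the generator of Eq. (3) as $\mathcal L_0+\mathcal L_1(t)$, where $\mathcal L_1$ contains the coupling $V$ and the drive.

Conjugation by $e^{\mu\hat n}$ changes $\mathcal L_0$ only by multiplying the phonon jump term by $e^{-2\mu}$. Hence $e^{t\mathcal L_0}$ is a contraction in each norm. From $\sqrt{m+1}\,e^{-\epsilon m}\le C\epsilon^{-1/2}$ for $0<\epsilon\le1$, we obtain

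$$\|\mathcal L_1X\|_{\mu-\epsilon}\le K\epsilon^{-1/2}\|X\|_\mu,$$

where $K$ depends on $F$, $V$ and $\mu$. Taking $\epsilon=1/k$ bounds the $k$th term of the Dyson series in $\|\cdot\|_\mu$ by

$$(Kt)^k\,k^{k/2}\,\|\rho(0)\|_{\mu+1}/k!.$$

The series converges for all $t$ and $\mu$. Thus $\rho(t)$ has all moments and is piecewise continuously differentiable in these norms, which justifies the manipulations in the text.

The estimate is uniform under Fock-space truncation. The solution is therefore the limit of the truncated solutions, so the evolution is positive, trace preserving and contractive in trace norm.

The estimate is also uniform in the phases of the couplings. Rapidly oscillating couplings can thus be removed term by term with the Riemann-Lebesgue lemma. The same arguments apply to the non-Hermitian Schrödinger equation for evolution without jumps.

## Appendix B: Second moment

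Write $n_2=\langle\hat n^2\rangle$. Phonon loss contributes $-\Gamma\hat n(2\hat M-1)\le-\Gamma\hat n^2$ to the evolution of $\hat M^2$, and exciton loss contributes a nonpositive term. Also, $[\hat a,\hat M^2]=(2\hat M+1)\hat a$ and $[\hat\sigma,\hat M^2]=(2\hat n+1)\hat\sigma$. Therefore

$$\frac d{dt}\langle\hat M^2\rangle\le-\Gamma n_2+4A|\langle\hat n\hat a\rangle|+6A\sqrt n+A'(2n+1).\tag{B1}$$

Since $|\langle\hat n\hat a\rangle|\le n_2^{3/4}$, the moment $n_2$ is bounded in time.

Differentiating the solution in Lemma 2 with respect to $z(0)$ shows that $\hat n\hat a$ evolves into $\partial_z(z^{\hat n}\hat a)$, times a factor of modulus at most one. Apply Eq. (12) with $\hat Y=\partial_z[z^{\hat n}/(z-1)]$.

The $z$ derivatives of the commutators in Eq. (13) have expectations bounded by $C(1+n+|1-z|n_2)$. The analogue of Eq. (11) then gives

$$\overline{|\langle\hat n\hat a\rangle|}\le C\left[\frac{\sqrt{\bar n_2}}{Us}+\frac1{(Us)^2}+Bs(1+\bar n)+BUs^2\bar n_2\right].$$

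Choose $s$ as in Eq. (15), with $1/2$ replaced by a small constant. The last term then contributes at most $\Gamma\bar n_2/2$ to the average of Eq. (B1).

Each of $A/(Us)$, $ABs$ and $A+A'$ is at most $C\Gamma\mathcal N$. Since $A\ge\Gamma$, we also have $1/(Us)\le C\mathcal N$. Hence

$$\bar n_2\le C\big(\mathcal N\sqrt{\bar n_2}+\mathcal N^2\big),$$

which gives $\bar n_2\le C\mathcal N^2$. ∎

## Appendix C: Autoresonant pulse

Here we prove Theorem 3. Let $\eta\le1/4$ be a small constant and $R$ a large parameter. We write $o(1)$ for a quantity bounded by $\Lambda^CR^{-c}$. All such errors become small when $R$ is a sufficiently high fixed power of $\Lambda$.

Set

$$\tau=\eta/\Gamma_e,\qquad f_0=UR/2,\qquad\nu_1=R^{3/4}.$$

The target occupation is $\nu(t)=r(t)^2$, where $2\dot r+\Gamma r=f_0$ and $r(0)=\sqrt{\nu_1}$. For large $R$ and $0\le t\le\tau$, we have $r\le f_0\tau$ and $3f_0/8\le\dot r\le f_0/2$. Hence

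$$N:=\nu(\tau)\ge f_0^2\tau^2/8.$$

Define the trap width $w=\sqrt{Rr}$ and the ratio $\lambda=w/\nu$. Then $w\ge R^{11/16}$ increases, $\lambda=R^2/w^3\le R^{-1/16}$ decreases, and

$$\dot\nu+\Gamma\nu=f_0\sqrt\nu=Uw^2/2.\tag{C1}$$

### 1. The pulse

The pulse begins with a kick of duration $t_1=R^{-6/5}/U$ that ends at $t=0$. In the frame rotating at $\omega_0$, the kick has constant amplitude $i\alpha_1/t_1$, where $\alpha_1=\sqrt{\nu_1}e^{-i\phi_s}$ and $\phi_s=-\pi/6$.

Take as a trial state the unexcited exciton together with a coherent state whose amplitude grows linearly from 0 to $\alpha_1$. Its residual in Eq. (3) has trace norm at most

$$C(U\nu_1^{3/2}+V\sqrt{\nu_1}+\Gamma\nu_1).$$

The first term comes from the standard deviation of $\hat n(\hat n-1)$ in a coherent state. Multiplying by $t_1$ gives $o(1)$. By contractivity, the kick prepares $|\alpha_1\rangle$ up to an error $o(1)$.

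The kick has fluence $UR^{39/20}$, which is below $f_0^2\tau$ for large $R$.

For $0\le t\le\tau$, apply the chirp $f=-f_0e^{-i\theta}$ with $\dot\theta=\omega_0+U(\nu-1)$ and $\theta(0)=0$. In the frame generated by $\theta\hat M$, the Hamiltonian is, up to a scalar,

$$\tfrac U2(\hat n+\tfrac12-\nu)^2-f_0(\hat a+\hat a^\dagger)+\Delta\,\hat n_X+V(\hat\sigma^\dagger\hat a+\hat a^\dagger\hat\sigma).\tag{C2}$$

Here $\Delta=\omega_X-\dot\theta$, and $|\Delta|\ge U\nu/2$ for large $R$.

### 2. Number-phase calculus

Put $y=(x-\nu)/w$. By a symbol we mean a function $u(x,\phi)=\sum_qu_q(x)e^{iq\phi}$ that is supported in $|y|\le1$ and has uniformly bounded derivatives of every order in $(y,\phi)$. Its Weyl quantization is

$$\langle j|{\rm Op}\,u|l\rangle=u_{j-l}\big(\tfrac{j+l+1}2\big).$$

Real symbols give Hermitian operators. The norm of a matrix is at most the sum, over its diagonals, of the largest modulus on each. Since $u_q$ decays faster than any power of $q$, we have $\|{\rm Op}\,u\|\le C$.

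The following rules hold, with errors in operator norm:

$$i\big[\tfrac U2(\hat n+\tfrac12-\nu)^2,{\rm Op}\,u\big]={\rm Op}\big(U(x-\nu)\partial_\phi u\big),\tag{C3}$$

$$[\hat a,{\rm Op}\,u]={\rm Op}\Big(e^{-i\phi}\Big[\sqrt x\,\partial_x-\frac i{2\sqrt x}\partial_\phi\Big]u\Big)+O(\sqrt\nu/w^3),\tag{C4}$$

$$\mathcal D[\hat a]^\dagger\,{\rm Op}\,u=-\nu\,{\rm Op}(\partial_xu)+O(1+\nu/w^2),\tag{C5}$$

$${\rm Op}\,u\;{\rm Op}\,v={\rm Op}(uv)+O(1/w).\tag{C6}$$

To check them, take the $(j,l)$ element and put $x=(j+l+1)/2$. Equation (C3) is then an exact identity.

For Eq. (C4), with $q=j-l+1$, the element is

$$\sqrt{x+q/2}\;u_q(x+\tfrac12)-\sqrt{x-q/2}\;u_q(x-\tfrac12).$$

This is a symmetric difference, so the second-order Taylor terms cancel. For $|q|\le x$, the remainder is at most $C\sqrt\nu\,w^{-3}$ times a rapidly decaying sequence in $q$. The diagonals with $|q|>x$ contribute less than any power of $1/\nu$.

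For Eq. (C5), with $q=j-l$, the element is

$$\sqrt{jl}\,u_q(x-1)-(x-\tfrac12)u_q(x).$$

Use $\sqrt{jl}=x-\frac12+O(q^2/x)$ and $|x-\nu|\le w+1$, and expand $u_q$ to second order.

For Eq. (C6), the arguments of the coefficients $u_q$ and $v_{q'}$ in the matrix product differ from $x$ by at most $|q|+|q'|$. Intermediate indices below zero are missing from the product, but they require $|q|+|q'|\ge c\nu$ and are negligible.

### 3. An observable that detects trapping

Consider the tilted pendulum energy

$$K=\tfrac12y^2-\sqrt{1+\lambda y}\,\cos\phi+\tfrac12\phi.$$

At $\lambda=0$ it has a strict local minimum $K_s$ at $(y,\phi)=(0,\phi_s)$. Fix a small disk around this point and $d>0$ such that $K>K_s+3d$ on its boundary when $\lambda=0$.

Choose a smooth real function $\beta$ supported in $(K_s+d,K_s+2d)$, with $\int\beta^2=1$. Set $u=\int_K^\infty\beta^2$ in the disk and $u=0$ outside. For small $\lambda$ this is a symbol, and $u=1$ at $(0,\phi_s)$. Let $\hat G(t)={\rm Op}\,u$.

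By Eqs. (C3) and (C4), the first two terms of Eq. (C2) act on $u$ as

$$\partial_xh\,\partial_\phi u-\partial_\phi h\,\partial_xu,\qquad h=\tfrac U2(x-\nu)^2-2f_0\sqrt x\cos\phi,$$

with error $O(f_0\sqrt\nu/w^3)=O(U/w)$. Since $h=Uw^2(K-\phi/2)$, this expression equals $\frac12Uw^2\partial_xu$.

Phonon loss adds $-\Gamma\nu\,\partial_xu$. The explicit time dependence adds

$$-\dot\nu\,\partial_xu-\frac{\dot w}w\,y\,\partial_yu+\dot\lambda\,\partial_\lambda u.$$

The three multiples of $\partial_xu$ cancel by Eq. (C1).

In the disk, $-y\,\partial_yu=[y\beta(K)]^2+O(\lambda)$. By Eq. (C6), the quantization of this square is at least $-C/w$. Leaving aside the coupling $V$, we conclude that

$$\frac d{dt}\langle\hat G\rangle\ge-C\left[\frac{\dot w}w\Big(\lambda+\frac1w\Big)+|\dot\lambda|+\frac Uw+\Gamma+\frac{\Gamma\nu}{w^2}\right].\tag{C7}$$

The first three terms integrate to $o(1)$. The fourth integrates to $\Gamma\tau\le\eta$. The fifth, which is the shot noise of phonon loss, gives

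$$\int_0^\tau\frac{\Gamma r}R\,dt\le\tfrac12\Gamma U\tau^2\le\tfrac12\eta^2.$$

### 4. The exciton

The coupling adds $iV\hat\sigma^\dagger[\hat a,\hat G]+{\rm h.c.}$ to the evolution of $\hat G$. By Eq. (C4),

$$[\hat a,\hat G]=(\sqrt\nu/w)\,{\rm Op}\,\xi+O(\sqrt\nu/w^3)$$

for a symbol $\xi$. Replace $\hat G$ by $\hat G+\hat\sigma^\dagger\hat X+\hat\sigma\hat X^\dagger$, where

$$\hat X=-\frac{V\sqrt\nu}{w\Delta}\,{\rm Op}\,\xi,\qquad\|\hat X\|\le\frac{CV}{Uw\sqrt\nu}=o(1).$$

The commutator $i[\Delta\hat n_X,\hat\sigma^\dagger\hat X]=i\Delta\hat\sigma^\dagger\hat X$ cancels the leading coupling term.

It remains to bound the other terms acting on $\hat\sigma^\dagger\hat X$. By Eqs. (C1) and (C3)–(C5), the time derivative, the Kerr term, the drive and phonon loss each multiply the bound on $\|\hat X\|$ by at most $CUw$. Exciton loss multiplies it by $C\Gamma_X$, and the coupling by $CV\sqrt\nu$.

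The additional error rate in Eq. (C7) is therefore at most

$$C\left[\frac V{Uw\sqrt\nu}\big(Uw+\Gamma_X+V\sqrt\nu\big)+\frac V{Rw}\right].$$

Its integral over the chirp is $o(1)$.

### 5. Final occupation

Let $c_l$ be the moduli of the Fock amplitudes of $|\alpha_1\rangle$. Then

$$\langle\alpha_1|\hat G(0)|\alpha_1\rangle=\sum_qe^{iq\phi_s}\sum_lc_{l+q}c_l\;u_q\big(l+\tfrac{q+1}2\big).$$

The Poisson width satisfies $\sqrt{\nu_1}/w(0)=o(1)$, so each $u_q$ may be evaluated at $\nu_1$. From $c_{l-1}=c_l\sqrt{l/\nu_1}$ we get $\sum_l(c_l-c_{l-1})^2\le1/\nu_1$. It follows that $\sum_lc_{l+q}c_l=1-O(q^2/\nu_1)$. The expectation is thus $u(\nu_1,\phi_s)+o(1)=1+o(1)$.

Combining the steps gives

$$\langle\hat G\rangle_\tau\ge1-C\eta-o(1).$$

Fix $\eta$, and then $R$, so that the right-hand side is at least $1/2$.

The matrix elements of $\hat G(\tau)$ vanish when both indices are below $N/2$. Hence

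$$\tfrac12\le\langle\hat G\rangle_\tau\le2\|\hat G\|\sqrt{{\rm Prob}(\hat n\ge N/2)},$$

and this probability is at least a constant $c_0$.

The total fluence is at most $\mathcal E=2f_0^2\tau$. Choose the period $T=\mathcal E/P$. It grows as $R^2$, so the condition of Lemma 3 holds for large $R$. We obtain

$$\bar n\ge\frac{cN}{\Gamma T}\ge\frac{c\,\tau P}{16\,\Gamma}=\frac{c\,\eta}{16}\,\frac P{\Gamma\Gamma_e}.$$

The peak amplitude is at most $UR^2\le\Gamma\Lambda^C$. ∎

## Appendix D: Ladder climbing

Here we prove Theorem 4. For $m=0,\dots,N-1$, drive at frequency $\omega_0+Um$ for a time $t_m$, with amplitude $\pi/(2t_m\sqrt{m+1})$. Take

$$t_0=t_1=\frac1{16\Gamma N^2},\qquad t_m=\frac1{4\Gamma N(m+1)}\quad(m\ge2).$$

The total duration is at most $1/\Gamma$, and the fluence is at most $7\pi^2\Gamma N^2$.

We have $\rho\ge|\psi\rangle\langle\psi|$, where $\psi$ evolves without jumps under

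$$\hat H_{\rm S}+\hat H_d-\tfrac i2(\Gamma\hat n+\Gamma_X\hat n_X).$$

Pass to the interaction picture of $\omega_0\hat M+\frac U2\hat n(\hat n-1)$ and let $U\to\infty$. By Appendix A, only two couplings survive: the driven rung, and the exchange of the first phonon with the exciton.

Compare the limiting evolution with the ideal sequence of $\pi$ pulses, which ends in the Fock state $|N\rangle$ with the exciton unexcited. By Duhamel's formula, the distance between the two final vectors is at most

$$\sum_m\tfrac\Gamma2(m+1)t_m+V(t_0+t_1)\le\frac18+\frac V{8\Gamma N^2}.$$

If $V\le\Gamma N^2$, the limiting probability of $\hat n=N$ is at least $9/16$. It therefore exceeds $1/2$ for all sufficiently large $U$.

Apply Lemma 3 with $T=C\Gamma^{-1}\ln N$ and

$$N=\Big\lfloor c_1\sqrt{(P/\Gamma^2)\ln(P/\Gamma^2)}\Big\rfloor.$$

For a small constant $c_1$, the mean power is at most $P$. For $P\ge C\Gamma^2$, we have $V\le\sqrt P\le\Gamma N^2$. Thus $\bar n\ge cN/\ln N$, which is Eq. (21). ∎
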